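\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}_0}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Loss}{\mathcal{L}}
\newcommand{\Med}{\mathcal{M}}
\newcommand{\ts}{\theta^*}
\newcommand{\that}{\widehat{\theta}}
\newcommand{\yt}{\widetilde{y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\NP}{\mathbf{NP}}
\newcommand{\Ppoly}{\mathbf{P/poly}}

\title{Sharp lower bounds for polynomial-time\\ sparse linear regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
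\maketitle

\begin{abstract}
We study polynomial-time prediction in $k$-sparse linear regression with an
$n\times d$ design of restricted eigenvalue $\gamma$. Assuming
$\NP\not\subset\Ppoly$, Zhang, Wainwright and Jordan showed that estimators
with $k$-sparse output incur error of order
$\sigma^2k^{1-\delta}\log d/(\gamma n)$. Under the same assumption and on their
whole parameter range, we raise this bound to $\sigma^2k/(\gamma n)$. The new
bound is optimal up to a constant when $d=O(k)$, and it gives a computational
gap even for constant $\gamma$. Under an average-case assumption on negatively
spiked sparse PCA, we also find the exact orders in high dimension. With
$N=\min\{k\log d/\gamma,\,n,\,d\}$, they are $\sigma^2N/(\gamma n)$ for sparse
output and $\sigma^2N/n$ for unrestricted output, provided that
$N\le k^{2-\delta}$.
\end{abstract}

\section{Introduction}

For many high-dimensional problems, the best guarantees known for efficient
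procedures are weaker than those of exhaustive search. A computational lower
bound explains such a difference fully only if it has the same order as the
guarantee. This paper proves bounds of that kind for sparse regression.

We observe a fixed design $X\in\R^{n\times d}$ and a response
\begin{equation}\label{eq:model}
y=X\ts+w,\qquad w\sim N(0,\sigma^2I_n),
\end{equation}
where $\ts$ has at most $k$ nonzero entries. An estimate $\that$ is judged by
its prediction error $\|X(\that-\ts)\|_2^2/n$. Least squares over all
$k$-sparse vectors has error of order $\sigma^2k\log(ed/k)/n$ on every
design~\cite{RWY11}. Guarantees for efficient methods involve the restricted
eigenvalue (RE) $\gamma$ of the design. The Lasso attains
$\sigma^2k\log d/(\gamma n)$~\cite{BRT}, and the guarantee for its truncation
to $k$ entries carries a second factor $1/\gamma$.

Zhang, Wainwright and Jordan~\cite{ZWJ14} proved that some dependence on
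$\gamma$ is necessary. If $\NP\not\subset\Ppoly$, then for each $\delta>0$
there are designs on which every efficient estimator with $k$-sparse output
has error at least of order
\begin{equation}\label{eq:zwj}
\frac{\sigma^2k^{1-\delta}\log d}{\gamma n}.
\end{equation}
(The bound is printed in~\cite{ZWJ14} with $\gamma^{-2}$, but the parameter in
that construction is a restricted singular value. In terms of the eigenvalue it
reads as~\eqref{eq:zwj}, which is how the authors restate it
in~\cite[Section~1.2]{ZWJ17}.) This leaves three gaps. The factor $k^{-\delta}$
erases the separation unless $\gamma$ is polynomially small. The power of
$\gamma$ is not that of the truncated Lasso. Finally, estimators with dense
output are not covered.

Our first theorem replaces $k^{1-\delta}\log d$ by $k$, under the same
worst-case assumption. For $d=O(k)$ it shows that polynomial time costs sparse
estimators a factor of exactly the order $1/\gamma$. Our second theorem uses an
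average-case assumption. When $d$ is a large power of $k$ and $n$ is large, it
shows that for $\gamma\ge k^{-1+\delta}$ the best polynomial-time errors are of
order
\[
\frac{\sigma^2k\log d}{\gamma^2n}\quad\text{for $k$-sparse output},
\qquad
\frac{\sigma^2k\log d}{\gamma n}\quad\text{for unrestricted output}.
\]
It also gives the exact orders for every inverse-polynomial $\gamma$ when
$n\le k^{2-\delta}$.

Several papers have extended~\cite{ZWJ14} in other directions. Foster, Karloff
and Thaler~\cite{FKT} allow a larger output support, and Lin, Mirrokni and
Woodruff~\cite{LMW} relate the necessary support size to a condition number.
Gupte, Vafa and Vaikuntanathan~\cite{GVV} connect the RE dependence of sparse
estimators to lattice problems, up to factors polynomial in $k$. For dense
output, \cite{ZWJ17} treats a class of M-estimators. The closest precursors of
our second theorem are due to Buhai, Ding and Tiegel~\cite{BDT} and Kelner,
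Koehler, Meka and Rohatgi~\cite{KKMR}. They reduce negatively spiked sparse PCA
to regression and conclude that about $k^2$ samples are needed. We use the same
source of hardness, with a reduction that tracks $\gamma$ up to a constant.

Section~\ref{sec:back} fixes notation and records the upper bounds, and
Section~\ref{sec:main} states the two theorems. They are proved in
Sections~\ref{sec:p1} and~\ref{sec:p2}, with the supporting lemmas proved in
the appendices.

\section{Background and problem set-up}\label{sec:back}

\subsection{Estimators and their risk}

Throughout, $\sigma>0$ is a fixed, known constant, and $\B(k)$ is the set of
vectors in $\R^d$ with at most $k$ nonzero entries. An estimator may be
randomized. It is \emph{$k$-sparse} if its output always lies in $\B(k)$. Its
loss and its worst-case median loss are
\[
\Loss=\frac1n\|X(\that-\ts)\|_2^2,\qquad
\Med(\that;X)=\sup_{\ts\in\B(k)}\inf\{t:\Prob[\Loss\le t]\ge1/2\}.
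\]
By Markov's inequality, $\sup_{\ts}\E\Loss\ge\Med(\that;X)/2$. Our lower bounds
therefore also hold for the mean loss used in~\cite{ZWJ14}.

\subsection{Restricted eigenvalues and $\ell_1$-guarantees}

Let $\cC$ be the set of $\theta\in\R^d$ such that
$\|\theta_{S^c}\|_1\le3\|\theta_S\|_1$ for some $S$ of size $k$. We write
$\cX(n,d,k,\gamma)$ for the set of $X\in\R^{n\times d}$ that satisfy the
normalization and RE conditions of~\cite{ZWJ14}:
\begin{align}
\|X\theta\|_2^2/n&\le\|\theta\|_2^2&&\text{for all }\theta\in\B(2k),\label{eq:norm}\\
\|X\theta\|_2^2/n&\ge\gamma\|\theta\|_2^2&&\text{for all }\theta\in\cC.\label{eq:re}
\end{align}
The rates will be expressed through the quantity
\[
N=\min\Big\{\frac{k\log d}{\gamma},\ n,\ d\Big\}.
\]

\begin{proposition}[Upper bounds]\label{prop:upper}
Let $d\ge4$ and $X\in\cX(n,d,k,\gamma)$. The Lasso (if $N=k\log d/\gamma$) or
basis pursuit (otherwise) gives an estimator $\that$ such that $\that$ and its
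truncation $\that^{(k)}$ to the $k$ largest entries satisfy
\[
\Med(\that;X)\le C\,\frac{\sigma^2N}{n},\qquad
\Med(\that^{(k)};X)\le C\,\frac{\sigma^2N}{\gamma n},
\]
for a universal constant $C$.
\end{proposition}

The argument is standard and is recalled in Appendix~\ref{app:upper}. As usual,
it treats the convex programs as solved exactly. Since $N\le n$, a lower bound
proportional to $\gamma^{-2}$ cannot hold for all small $\gamma$.

\section{Main results and their consequences}\label{sec:main}

We use the model of computation of~\cite{ZWJ14}.

\begin{definition}
Let $b$ be an integer and let $G,H$ be polynomials. An estimator is
\emph{$(b,G,H)$-efficient} if it is computed by a program of at most $b$ bits
that reads $k$, $\gamma$, $X$ and $y$, truncated to at most $G(n,d,k)$ binary
places, and halts within $H(s)$ steps on inputs of length $s$.
\end{definition}

\begin{assumption}\label{as:np}
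$\NP\not\subset\Ppoly$.
\end{assumption}

\begin{theorem}\label{thm:worst}
Under Assumption~\ref{as:np} there are universal constants $c_1,C_1>0$ with the
following property. For all $b$ and all polynomials $F,G,H$ there are
infinitely many $k$ such that, whenever
\[
4k\le d\le F(k),\qquad C_1k\log(d/k)\le n\le F(k),\qquad
2^{-F(k)}\le\gamma\le\tfrac1{32},
\]
there is a design $X\in\cX(n,d,k,\gamma)$ on which every $(b,G,H)$-efficient
$k$-sparse estimator satisfies
\[
\Med(\that;X)\ge c_1\,\frac{\sigma^2k}{\gamma n}.
\]
\end{theorem}

Since $d\le F(k)$, we have $k^{1-\delta}\log d=o(k)$, so
Theorem~\ref{thm:worst} improves~\eqref{eq:zwj} throughout the range considered
in~\cite{ZWJ14}. For $d=O(k)$ it matches Proposition~\ref{prop:upper}, for all
admissible $n$ and $\gamma$. Exhaustive search then has error $O(\sigma^2k/n)$,
so the ratio of the two risks is $\Theta(1/\gamma)$, even if $\gamma$ does not
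depend on $k$. For general $d$ and $n\asymp k\log(d/k)$, the bound is tight up
to the factor $\log(d/k)$.

The second theorem needs a stronger hypothesis. For a set $S$ of $k$
coordinates and $\eta\in(0,1]$, put
\[
v_S=\one_S/\sqrt k,\qquad \Sigma_S(\eta)=I-(1-\eta)v_Sv_S^T .
\]

\begin{assumption}\label{as:spike}
Fix $\delta\in(0,1)$ and $a\ge1$, and consider $\lfloor k^{2-\delta}\rfloor$
samples in $\R^{k^2}$. Under the null they are i.i.d.\ $N(0,I)$. Under the
alternative, a uniform $k$-subset $S$ is drawn and they are i.i.d.\
$N(0,\Sigma_S(k^{-a}))$. For every family of polynomial-size circuits reading
polynomially many bits of each entry, the difference between the two acceptance
probabilities tends to zero as $k\to\infty$.
\end{assumption}

Negatively spiked sparse PCA was studied by Brennan and Bresler~\cite{BB}. The
hypotheses in~\cite{BDT,KKMR} are of the same type as
Assumption~\ref{as:spike}, but not identical to it. In particular, our proof
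uses that the nonzero entries of the spike have a common sign.
Appendix~\ref{app:ld} verifies the assumption for polynomial tests of degree
up to $k^{\delta/2}$.

\begin{theorem}\label{thm:avg}
Under Assumption~\ref{as:spike} there are universal constants $c_2,C_2>0$ with
the following property. Fix $\delta\in(0,1)$, $b$ and polynomials $F,G,H$, and
let $k$ be sufficiently large. Suppose that
\[
k^5\le d\le F(k),\qquad C_2k\log d\le n\le F(k),\qquad 1/F(k)\le\gamma\le c_2,
\]
and put $N_\delta=\min\{N,k^{2-\delta}\}$. Then there is a design
$X\in\cX(n,d,k,\gamma)$ on which
\begin{enumerate}
\item[(a)] every $(b,G,H)$-efficient estimator has
$\Med(\that;X)\ge c_2\,\sigma^2N_\delta/n$;
\item[(b)] every $(b,G,H)$-efficient $k$-sparse estimator has
$\Med(\that;X)\ge c_2\,\sigma^2N_\delta/(\gamma n)$.
\end{enumerate}
\end{theorem}

Both parts match Proposition~\ref{prop:upper} when $N\le k^{2-\delta}$. In that
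range the two factors $1/\gamma$ in the guarantee for the truncated Lasso are
both necessary: one is paid by every efficient estimator, and the other is paid
for a sparse output. Once $k\log d/\gamma$ exceeds $n$, basis pursuit and its
truncation are optimal instead.

\paragraph{Finite precision.}
We describe both reductions in exact arithmetic. They are non-uniform, so any
real number that depends only on the parameters can be supplied to polynomially
many bits. Each entry passed to an estimator is either such a number or, under
the law being simulated, has a density bounded by $2^{\mathrm{poly}(k)}$.
Computing with polynomially many extra bits therefore reproduces all the
truncations, except with probability $o(1)$. Our acceptance tests have enough
slack to be evaluated approximately. There are at most $2^{b+1}$ efficient
estimators, so a reduction can run all of them.

\section{Proof of Theorem~\ref{thm:worst}}\label{sec:p1}

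As in~\cite{ZWJ14}, the design has a block that encodes a hard problem and a
Gaussian block that provides the RE condition. The responses of the Gaussian
block depend on the unknown solution, and the reduction has to produce them.
In~\cite{ZWJ14} the signal is weakened until one subproblem is almost invisible
in these responses, and this is a source of the factor $k^{-\delta}$. We keep a
constant signal-to-noise ratio in every coordinate, which amounts to revealing a
constant fraction of the solution. We then choose a hard problem for which the
revealed part can be simulated.

\subsection{An NP-hard problem that tolerates leakage}

A \emph{constraint system} $\Phi$ is a list of constraints on variables taking
values in a finite alphabet. It is \emph{binary} if each constraint involves at
most two variables. Its \emph{degree} is the largest number of constraints on
one variable, and $\gap(\Phi)$ is the least fraction of constraints violated by
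an assignment. A random set $\Lambda$ is \emph{$p$-thin} if
$\Prob[T\subseteq\Lambda]\le p^{|T|}$ for every set $T$.

\begin{lemma}\label{lem:pcp}
There are constants $q,D,\alpha,p>0$, a polynomial-time map from 3SAT formulas
$\varphi$ to binary systems $\Phi$ of degree at most $D$ over an alphabet of
size $q$, and a randomized polynomial-time algorithm $\mathrm{Sim}$, such that:
\begin{enumerate}
\item[(a)] If $\varphi$ is unsatisfiable, then $\gap(\Phi)\ge\alpha$.
\item[(b)] If $\varphi$ is satisfiable, then $\Phi$ has a random satisfying
assignment $\pi$ with the following property. For every $p$-thin set $\Lambda$
of variables that is independent of $\pi$, the laws of $(\Lambda,\pi_\Lambda)$
and $(\Lambda,\mathrm{Sim}(\varphi,\Lambda))$ are within total variation
$1/100$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:pcp}. The lemma is a form of zero-knowledge
PCP theorem. In the constant-query constructions of~\cite{GOS,PF}, the stated
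proof length exceeds the number of symbols that may be revealed by a growing
factor. We need a constant ratio, though only for randomly placed symbols.

\subsection{From constraints to linear equations}

Let $\Phi$ be a system from Lemma~\ref{lem:pcp}, with $E$ constraints. For each
constraint $e$ and each assignment $\tau$ to its variables that satisfies it,
introduce an unknown $\theta_{e,\tau}$. Impose the equations
\begin{align}
\sum_\tau\theta_{e,\tau}&=1&&\text{for each }e,\label{eq:one}\\
\sum_{\tau:\tau(v)=c}\theta_{e,\tau}-\sum_{\tau':\tau'(v)=c}\theta_{e',\tau'}&=0
&&\text{for $e\ne e'$ sharing a variable $v$, and each symbol $c$.}\label{eq:two}
\end{align}
For a constant integer $K=K(q,D)$, there are at most $KE$ unknowns and at most
$KE$ equations, and each row and column of the coefficient matrix has at most
$K$ nonzero entries. Set $k=KE$, and add $k-E$ further unknowns, each with the
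equation $\theta_j=1$. After padding with zero rows and columns, the system
reads $A\theta=u$ with $A\in\R^{2k\times d}$. Only the first $2k$ columns of
$A$ can be nonzero, and $\|A\|_{\mathrm{op}}\le K$.

A satisfying assignment $\pi$ gives a solution $\xi(\pi)\in\{0,1\}^d$ with
exactly $k$ ones. It selects the restriction of $\pi$ to each constraint, and
all the added unknowns.

\begin{lemma}\label{lem:sound}
If $\gap(\Phi)\ge\alpha$, then $\|A\theta-u\|_2^2\ge\kappa k$ for all
$\theta\in\B(k)$, where $\kappa=\alpha/(12K)$.
\end{lemma}

\begin{proof}
Say that an equation fails if its two sides differ by at least $1/2$. The
number $f$ of failing equations is at most $4\|A\theta-u\|_2^2$. Divide the
unknowns into $k$ groups, one for each constraint and one for each added
unknown. At most $f$ groups have no nonzero entry. Since $\theta$ is
$k$-sparse, at most $f$ groups have two or more.

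Call a constraint $e$ clean if its group has at most one nonzero entry and none
of the equations~\eqref{eq:one}--\eqref{eq:two} involving $e$ fails. An
equation involves at most two constraints, so at most $3f$ constraints are not
clean. By~\eqref{eq:one}, a clean $e$ has exactly one nonzero entry
$\theta_{e,\tau_e}$, and this entry exceeds $1/2$. By~\eqref{eq:two}, the
assignments $\tau_e$ of clean constraints agree on shared variables. So one
assignment satisfies all clean constraints, and $3f\ge\alpha E=\alpha k/K$.
\end{proof}

\subsection{Construction of the design}

Let $\cK=\{\theta:\|\theta\|_1\le4\sqrt k\,\|\theta\|_2\}$. This set contains
$\cC$ and $\B(3k)$. If $C_1$ is large enough, Lemma~\ref{lem:gauss}(a) in
Appendix~\ref{app:gauss} provides a matrix $M\in\R^{(n-2k)\times d}$ with
$\frac12\|\theta\|_2\le\|M\theta\|_2\le2\|\theta\|_2$ on $\cK$. Define
\begin{equation}\label{eq:X1}
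X=\sqrt n\begin{bmatrix}A/(2K)\\ 2\sqrt\gamma\,M\end{bmatrix}.
\end{equation}
The lower block gives~\eqref{eq:re}, and~\eqref{eq:norm} holds because
$\frac14+16\gamma\le1$. Hence $X\in\cX(n,d,k,\gamma)$.

\subsection{Simulating the response}

Put
\[
\rho=\big(2^{-Dq^2}p\big)^2,\qquad R=\frac{\rho\,\sigma}{4\sqrt{\gamma n}} .
\]
Suppose that $\varphi$ is satisfiable. Let $\pi$ be as in
Lemma~\ref{lem:pcp}(b), and let $\ts=R\,\xi(\pi)$.

\begin{lemma}\label{lem:sim}
Given $\varphi$, $M$ and the parameters, one can sample in polynomial time a
vector whose law is within total variation $1/100$ of that of $y=X\ts+w$.
\end{lemma}

\begin{proof}
The upper block of $X\ts$ is the known vector $\sqrt n\,Ru/(2K)$. Let $M_0$ be
formed by the first $2k$ columns of $M/2$, and let $\xi$ be formed by the first
$2k$ entries of $\xi(\pi)$. Then $\|M_0\|_{\mathrm{op}}\le1$, and the lower
block of $X\ts$ is $\sigma\rho M_0\xi$. If $h\sim N(\rho\xi,I)$ and $g$ is an
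independent standard Gaussian vector, then
\[
\sigma\big(M_0h+(I-M_0M_0^T)^{1/2}g\big)
\]
has the law of the lower block of $y$. So it is enough to sample $h$. Only its
coordinates indexed by pairs $(e,\tau)$ have an unknown mean.

We use the passage from noisy leakage to random probing of Duc, Dziembowski and
Faust~\cite{DDF}. The total variation distance $\epsilon$ between $N(0,1)$ and
$N(\rho,1)$ is at most $\rho$. Splitting off the minimum of the two densities
gives fixed laws $Q,Q_0,Q_1$ with
\[
N(\rho x,1)=(1-\epsilon)Q+\epsilon Q_x,\qquad x\in\{0,1\}.
\]
Mark each coordinate $j=(e,\tau)$ independently with probability $\epsilon$.
Draw $h_j$ from $Q_{\xi_j}$ if $j$ is marked, and from $Q$ otherwise. This
produces the right law. It uses $\pi$ only on the set $\Lambda$ of variables
that occur in a constraint with a marked coordinate.

A set $T$ of variables is touched by at most $Dq^2|T|$ coordinates. If
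$T\subseteq\Lambda$, then at least $|T|/2$ of them are marked. Hence
\[
\Prob[T\subseteq\Lambda]\le2^{Dq^2|T|}\rho^{|T|/2}=p^{|T|}.
\]
So $\Lambda$ is $p$-thin, and we may replace $\pi_\Lambda$ by
$\mathrm{Sim}(\varphi,\Lambda)$.
\end{proof}

\subsection{Completing the proof}

Let $c_1=\kappa\rho^2/(128K^2)$, and suppose that the theorem fails for some
$b,F,G,H$. Then for each large $k$ there are admissible $(n,d,\gamma)$ such that
every $X\in\cX(n,d,k,\gamma)$ admits an efficient $k$-sparse estimator with
$\Med(\that;X)<c_1\sigma^2k/(\gamma n)$. We take as advice these parameters and
the matrices $M$, for all $k$ up to a polynomial in the input length.

Given $\varphi$, construct $\Phi$ and set $k=KE$. If $k$ is below the threshold
just mentioned, solve $\Phi$ by exhaustive search. Otherwise form the
design~\eqref{eq:X1}, run the sampler of Lemma~\ref{lem:sim}, and run all
efficient estimators on the result. Accept if some output $\that$ is $k$-sparse
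and satisfies
\[
\|A\that/R-u\|_2^2\le\tfrac34\kappa k .
\]
By Lemma~\ref{lem:sound}, an unsatisfiable formula is never accepted.

Let $\varphi$ be satisfiable. On a true response $X\ts+w$, one of the
$k$-sparse estimators has
$\Loss\le c_1\sigma^2k/(\gamma n)=16c_1R^2k/\rho^2$ with probability at least
$1/2$. Since $A\ts=Ru$, on this event
\[
\|A\that/R-u\|_2^2\le\frac{4K^2\Loss}{R^2}\le\frac{64K^2c_1k}{\rho^2}
=\tfrac12\kappa k .
\]
So the test accepts the simulated response with probability at least
$1/2-1/100-o(1)$. Repeating the test and fixing the random bits gives
polynomial-size circuits for 3SAT. This contradicts Assumption~\ref{as:np}.
\qed

\section{Proof of Theorem~\ref{thm:avg}}\label{sec:p2}

The design has two spiked blocks with the same hidden support. One of them has
its small eigenvalue tuned so that the RE condition just holds, and its signal
is hard to denoise. The other nearly annihilates $\ts$. Together with a row
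that measures the sum of the coefficients, it forces a sparse estimator to find
an approximate null vector.

We take $\sigma=1$; for general $\sigma$, multiply $y$ and $\ts$ by $\sigma$.
All asymptotic statements refer to $k\to\infty$.

\subsection{Construction of the design}

With $C_3$ from Lemma~\ref{lem:gauss}, fix the constants
\[
C_0=\max\{288^2,C_3\},\qquad \rho^2=\frac1{40C_0},\qquad C_2=9C_0,\qquad
c_2=10^{-5}\rho^2 .
\]
Choose $a$ so that $\eta=k^{-a}\le k^{-3}/F(k)$ for large $k$, and set
\[
m=\lfloor N_\delta/3\rfloor,\qquad \gamma_0=\frac{C_0k\log d}{m},\qquad
\lambda=24\sqrt{\gamma/\gamma_0},\qquad R=\frac\rho8\sqrt{\frac m{\gamma n}} .
\]
For large $k$ we have $N_\delta\ge9C_0k\log d$. Therefore
$m\ge2C_0k\log d$, $N_\delta\le4m$ and $3C_0\gamma\le\gamma_0\le1/2$. In
particular $\lambda\le1$. For $Z,W\in\R^{m\times d}$, define the $n\times d$
matrix
\begin{equation}\label{eq:X2}
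X=\frac{\sqrt n}{3}
\begin{bmatrix}Z/\sqrt m\\ \lambda W/\sqrt m\\ \one^T/\sqrt{2k}\\ 0\end{bmatrix}.
\end{equation}

Let $\nu=\rho^2+1/2$. We define two laws for a triple $(Z,W,\yt)$ with
$\yt\in\R^m$.
\begin{itemize}
\item Under $P_0$, the matrices $Z$ and $W$ are standard Gaussian,
$\yt\sim N(0,\nu I)$, and all three are independent.
\item Under $P_1$, draw a uniform $k$-subset $S$ of $[d]$. Draw the rows of $Z$
from $N(0,\Sigma_S(\eta))$ and those of $W$ from $N(0,\Sigma_S(\gamma_0))$, all
independently. Put $\mu=\rho Wv_S/\sqrt{\gamma_0}$ and draw
$\yt\sim N(\mu,I/2)$.
\end{itemize}

\begin{lemma}\label{lem:inclass}
Under $P_1$, we have $X\in\cX(n,d,k,\gamma)$ with probability $1-o(1)$.
\end{lemma}

\begin{proof}
Each of $Z$ and $W$ is a standard Gaussian matrix times the square root of its
row covariance. This square root is a contraction that maps $\B(2k)$ into
$\B(3k)\subseteq\cK$. By Lemma~\ref{lem:gauss}(a), for $\theta\in\B(2k)$,
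\[
\|X\theta\|_2^2/n\le\tfrac19(4+4+1)\|\theta\|_2^2=\|\theta\|_2^2 .
\]
By Lemma~\ref{lem:gauss}(b), for $\theta\in\cC\subseteq\cK$,
\[
\frac{\|W\theta\|_2}{\sqrt m}\ge
\Big(\frac{\sqrt{\gamma_0}}4-36\sqrt{\frac{\gamma_0}{C_0}}\Big)\|\theta\|_2
\ge\frac{\sqrt{\gamma_0}}8\|\theta\|_2 .
\]
Since $\lambda^2\gamma_0/(9\cdot64)=\gamma$, this gives~\eqref{eq:re}.
\end{proof}

\subsection{Simulating the design and the response}

\begin{lemma}\label{lem:embed}
There is a randomized polynomial-time map that sends the null and the
alternative of Assumption~\ref{as:spike} to laws within total variation $o(1)$
of $P_0$ and $P_1$, respectively.
\end{lemma}

\begin{proof}
Under $P_1$ and given $S$, a row of $W$ and the corresponding entry of $\yt$
are jointly Gaussian. The entry has variance $\nu$, and its covariance with the
row is $\rho\sqrt{\gamma_0}\,v_S$. Gaussian conditioning gives
\begin{equation}\label{eq:cond}
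W=W^\circ+\zeta\,\yt\,\one_S^T,\qquad
\zeta=\frac{\rho\sqrt{\gamma_0}}{\nu\sqrt k}.
\end{equation}
Here $W^\circ$ is independent of $\yt$ and has i.i.d.\
$N(0,\Sigma_S(\gamma_1))$ rows, with
$\gamma_1=\gamma_0(1-\rho^2/\nu)\in[\eta,1]$.

The map uses $2m\le k^{2-\delta}$ of the input samples. It keeps the first $m$.
It replaces each of the next $m$ samples $x$ by $\sqrt s\,x+\sqrt{1-s}\,g$,
where $g$ is a fresh standard Gaussian vector and $s=(1-\gamma_1)/(1-\eta)$.
This preserves the null, and changes $\eta$ to $\gamma_1$ under the
alternative. Next it places the $k^2$ coordinates in $[d]$ by a uniform random
injection, with image $U$, and fills the other columns with independent
standard Gaussians. Call the two resulting matrices $Z$ and $W^\circ$. Finally
it draws $\yt\sim N(0,\nu I)$ and outputs
\[
\big(Z,\ W^\circ+\zeta\,\yt\,\one_U^T,\ \yt\big).
\]

Let $S\subseteq U$ be the image of the hidden support, with $S=\emptyset$ under
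the null. Condition on $S$, $\yt$, $Z$ and the columns of $W$ in $S$. Their
joint law is the desired one, by~\eqref{eq:cond}. The remaining columns of $W$
should be independent standard Gaussians. In the output, those in the uniform
random set $U\setminus S$ are shifted by $\zeta\yt$. If $U',U''$ are
independent copies of this set and $t=\zeta^2\|\yt\|_2^2$, then the
$\chi^2$-divergence of the output from the desired law is
\[
\E\,e^{t|U'\cap U''|}-1\le\exp\Big(\frac{k^4e^t}{d-k}\Big)-1 .
\]
The inequality compares the hypergeometric moment generating function with the
binomial one. With probability $1-o(1)$ we have $\|\yt\|_2^2\le2\nu m$, and then
\[
t\le\frac{2\rho^2\gamma_0m}{\nu k}\le4\rho^2C_0\log d=\frac{\log d}{10}.
\]
Since $k^4\le d^{4/5}$, the divergence tends to zero.
\end{proof}

\subsection{Turning an estimator into a test}

Suppose that the theorem fails for infinitely many $k$. For each such $k$ there
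are admissible $(n,d,\gamma)$ for which every $X\in\cX(n,d,k,\gamma)$ admits an
efficient estimator that violates (a), or an efficient $k$-sparse estimator that
violates (b). We construct a test between $P_0$ and $P_1$.

Given $(Z,W,\yt)$, form the design~\eqref{eq:X2}. Draw $w'\sim N(0,I/2)$ and put
$y_\pm=\yt\pm w'$. Build a response $y$ whose $W$-block is $y_+$. Its other
entries are independent Gaussians of unit variance, with mean
$\sqrt n\,R/(3\sqrt2)$ in the row of ones and mean zero elsewhere. Run all
efficient estimators on $(X,y)$. For an output $\that$, let $\widehat\mu$ be the
$W$-block of $X\that$. Accept if some output satisfies
\begin{equation}\label{eq:T1}
\|\widehat\mu-y_-\|_2^2\le(1+\rho^2/4)\,m,
\end{equation}
or if some output is $k$-sparse and satisfies
\begin{equation}\label{eq:T2}
\frac{\|Z\that\|_2^2}{m}+\frac{(\one^T\that-R\sqrt k)^2}{2k}\le\frac{R^2}{12}.
\end{equation}

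\paragraph{Under $P_0$.}
Each coordinate of $y_+$ and of $y_-$ has variance $1+\rho^2$, and
corresponding coordinates have covariance $\rho^2$. So given $(X,y)$ and the
coins of the estimators, $y_-$ is Gaussian with covariance
$(1+\rho^2/(1+\rho^2))I$. The left side of~\eqref{eq:T1} therefore
stochastically dominates $(1+\rho^2/2)\chi^2_m$, and~\eqref{eq:T1} has
probability $o(1)$.

For $\theta\in\B(k)$, let $x=\one^T\theta/\sqrt k$, so that
$|x|\le\|\theta\|_2$. By Lemma~\ref{lem:gauss}(a), with probability $1-o(1)$
the left side of~\eqref{eq:T2} is at least
\[
x^2/4+(x-R)^2/2\ge R^2/6
\]
for all such $\theta$. Thus the test accepts with probability $o(1)$.

\paragraph{Under $P_1$.}
Let $\ts=Rv_S$. The $W$-block of $X\ts$ equals $\mu$, and its entry in the row
of ones equals $\sqrt n\,R/(3\sqrt2)$. Its $Z$-block has expected squared norm
$nR^2\eta/9\le m\eta/\gamma\le1/k$. Given $(X,S)$, the vectors $y_+-\mu$ and
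$y_--\mu$ are independent standard Gaussians. Hence, up to total variation
$o(1)$, the response $y$ follows the model~\eqref{eq:model}, and $y_--\mu$ is a
standard Gaussian vector independent of $(X,S,y)$.

By Lemma~\ref{lem:inclass}, with probability at least $1/2-o(1)$ one of the
following holds.
\begin{itemize}
\item Some output has $\Loss\le c_2N_\delta/n$. Then
$\|\widehat\mu-\mu\|_2^2\le4c_2m\le\rho^2m/8$. By independence, outside an
event of probability $o(1)$,
$\|\widehat\mu-y_-\|_2^2\le(1+\rho^2/8+o(1))m$. This gives~\eqref{eq:T1}.
\item Some $k$-sparse output has
$\Loss\le c_2N_\delta/(\gamma n)\le256c_2R^2/\rho^2$. By the triangle
inequality, the left side of~\eqref{eq:T2} is at most
$(3\sqrt\Loss+\|Z\ts\|_2/\sqrt m)^2$. Since $\E\|Z\ts\|_2^2/m=\eta R^2$, this
is at most $(0.024+o(1))R^2$ outside an event of probability $o(1)$. This
gives~\eqref{eq:T2}.
\end{itemize}

Composing the test with the map of Lemma~\ref{lem:embed} and fixing the random
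bits gives polynomial-size circuits with advantage at least $1/2-o(1)$ for
infinitely many $k$. This contradicts Assumption~\ref{as:spike}. \qed

\section{Conclusion}

Under $\NP\not\subset\Ppoly$, efficient $k$-sparse estimators incur error of
order at least $\sigma^2k/(\gamma n)$, and this is the exact order when
$d=O(k)$. Under Assumption~\ref{as:spike}, both guarantees of
Proposition~\ref{prop:upper} are optimal in high dimension as long as
$N\le k^{2-\delta}$.

Two questions are not settled here. We do not know whether the worst-case
assumption alone yields an additional factor $\log(d/k)$ in
Theorem~\ref{thm:worst}. We also do not know the exact orders when $N$ exceeds
$k^2$, where the bounds of Theorem~\ref{thm:avg} remain valid but no longer
match the upper bounds.

\appendix

\section{Proof of Lemma~\ref{lem:pcp}}\label{app:pcp}

We construct a transformation of constraint systems that preserves the gap and
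squares the rate of leakage, up to a constant, and then we iterate it.
Recursions of this kind are familiar from fault-tolerant computation and from
circuits secure against random probing~\cite{AIS}. The transformation is a
secret-sharing step followed by gap amplification. Amplification combines many
old symbols into one, so the sharing needs a high privacy threshold. The main
point is that the gap lost in sharing does not depend on this threshold.

\subsection{Two known tools}

A polynomial-time reduction $\Phi\mapsto\Phi'$ is \emph{local with fan-in $L$}
if it has the following properties. It increases the size by at most a constant
factor. It expresses each variable of $\Phi'$ as an explicit function of at most
$L$ variables of $\Phi$, and these functions send satisfying assignments to
satisfying assignments. Finally, on inputs of bounded degree, the output has
bounded degree and each old variable is used by boundedly many new ones.

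\begin{fact}[Dinur~\cite{Dinur}, Composition Lemma and Main Theorem]\label{fact:dinur}
There are absolute constants $q,D,L_0$ and $\alpha,\beta\in(0,1)$ such that:
\begin{enumerate}
\item[(i)] For each finite alphabet there is a local reduction with fan-in $2$
from binary systems over that alphabet to binary systems over $\mathbb Z_q$,
with $\gap(\Phi')\ge\beta\gap(\Phi)$.
\item[(ii)] There is a local reduction with fan-in $L_0$ between binary systems
over $\mathbb Z_q$, with output degree at most $D$ and
$\gap(\Phi')\ge\min\{2\gap(\Phi),\alpha\}$.
\end{enumerate}
\end{fact}

The gap and size bounds are the statements in~\cite{Dinur}. Locality can be read
off from the constructions. In (i), a new variable is either a bit of the
encoding of one old label, or an auxiliary variable in the constant-size gadget
of one old constraint. Reduction (ii) first copies each variable once per
occurrence and makes the graph regular of an absolute constant degree. It then
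gives each vertex the labels in a ball of constant radius, and finally applies
(i). The use of this locality for zero knowledge appears in
\cite[Sections~2.6 and~6]{PF}, where it is credited to Zeilberger, O'Connor,
Gur and Spooner.

In an $r$-party protocol, the \emph{view} of a party consists of its input, its
coins and the messages it receives. It determines the messages the party sends
and its output. The views of two parties are \emph{consistent} if they agree on
all messages between those parties.

\begin{fact}[Ben-Or, Goldwasser and Wigderson~\cite{BGW}; Ishai et al.~\cite{IKOS}]\label{fact:mpc}
Let $r=2t+1$. Every Boolean function of $r$ inputs from a finite set has an
$r$-party protocol, with finitely many possible views, in which each party
always outputs the value of the function. The joint law of the views of any $t$
or fewer parties depends only on their inputs and on that value. Moreover, any
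$r$ pairwise consistent views are the views of an execution on the inputs that
they contain.
\end{fact}

We now fix the constants, in this order:
\[
J=\lceil\log_2(800/\beta)\rceil,\quad L=8L_0^J,\quad t=4L^2,\quad r=2t+1,\quad
\ell=\lceil2\cdot10^4r^2/\alpha\rceil .
\]

\subsection{The sharing step}

Let $\Phi$ be a binary system over $\mathbb Z_q$ of degree at most $D$. Consider
a constraint $e$ on variables $v,v'$, where $v=v'$ is allowed. Take the protocol
in which party $i$ has input $(s_i,s_i')\in\mathbb Z_q^2$, and the output is $1$
exactly when $(\sum_is_i,\sum_is_i')$ satisfies $e$. We check $\ell$ executions
of it in parallel, by comparing pairs of views as in~\cite{IKOS}.

Define a system $\Psi$ as follows. For each $x\in[r]^\ell$, it has a variable
$S_v(x)\in\mathbb Z_q^\ell$ for each variable $v$ of $\Phi$, and a variable
$V_e(x)$, holding $\ell$ views, for each constraint $e$. For each $e=(v,v')$ and
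each pair $x,z\in[r]^\ell$, it has one constraint on $S_v(x)$, $S_{v'}(x)$,
$V_e(x)$ and $V_e(z)$. This constraint requires that, for all $u\in[\ell]$:
\begin{itemize}
\item $V_e(x)_u$ is a view of party $x_u$ with input
$(S_v(x)_u,S_{v'}(x)_u)$ and output $1$;
\item the views $V_e(x)_u$ and $V_e(z)_u$ are equal if $x_u=z_u$, and are
consistent views of parties $x_u$ and $z_u$ otherwise.
\end{itemize}

\begin{lemma}\label{lem:share-sound}
If $\gap(\Phi)\ge\alpha$, then $\gap(\Psi)\ge\alpha/200$.
\end{lemma}

\begin{proof}
Fix an assignment that violates a fraction $\epsilon$ of the constraints of
$\Psi$, and let $x,z$ be independent and uniform. Let $s^u_{v,i}$ be a most
likely value of $S_v(x)_u$ given $x_u=i$. Define assignments
$a^1,\dots,a^\ell$ for $\Phi$ by $a^u_v=\sum_is^u_{v,i}$.

Let $\mathcal A_e$ be the event that the constraint indexed by $(e,x,z)$ holds.
All but a fraction $100\epsilon$ of the $e$ have $\Prob[\mathcal A_e]\ge0.99$.
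Fix such an $e$. The pairs $Y_u=(x_u,z_u)$ are independent, so by orthogonality
\[
\sum_{u}\operatorname{Var}\big(\Prob[\mathcal A_e\mid Y_u]\big)\le1 .
\]
Call $u$ bad if $\Prob[\mathcal A_e\mid Y_u=(i,j)]<0.98$ for some $(i,j)$. A
bad $u$ contributes at least $10^{-4}r^{-2}$ to the sum, so at most $10^4r^2$
indices are bad.

Suppose that $u$ is not bad, and let $g_i$ be a most likely value of $V_e(x)_u$
given $x_u=i$. Given $Y_u=(i,i)$, the views $V_e(x)_u$ and $V_e(z)_u$ are i.i.d.\
and coincide with probability at least $0.98$. Hence $g_i$ has conditional
probability at least $0.98$. Given $Y_u=(i,j)$, it follows that with probability
at least $0.94$ the event $\mathcal A_e$ holds and the two views are $g_i$ and
$g_j$. So $g_1,\dots,g_r$ are pairwise consistent and have output $1$. Since
$0.94>1/2$, the input in $g_i$ is $(s^u_{v,i},s^u_{v',i})$. By
Fact~\ref{fact:mpc}, $a^u$ satisfies $e$.

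Averaging over $u$ gives
$\alpha\le100\epsilon+10^4r^2/\ell\le100\epsilon+\alpha/2$.
\end{proof}

A satisfying assignment $a$ of $\Phi$ yields a random satisfying assignment of
$\Psi$. Independently for each $u$ and $v$, choose uniform shares
$s^u_{v,1},\dots,s^u_{v,r}$ with sum $a_v$. For each $u$ and $e$, run the
protocol on these shares with fresh coins. Let $S_v(x)_u=s^u_{v,x_u}$, and let
$V_e(x)_u$ be the view of party $x_u$ in the corresponding execution.

Let $T_v$ consist of all variables $S_v(x)$, and all variables $V_e(x)$ for
which $e$ involves $v$. Given a set $\Gamma$ of variables of $\Psi$, call $v$
\emph{exposed} if $|\Gamma\cap T_v|>t$.

\begin{lemma}\label{lem:share-priv}
The values of this random assignment on $\Gamma$ can be sampled in polynomial
time from the values $a_v$ of the exposed variables alone.
\end{lemma}

\begin{proof}
The $\ell$ copies are independent, so fix $u$. Let $I_v$ be the set of parties
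$x_u$ that occur among the variables in $\Gamma\cap T_v$. Let $I_e$ be the set
of parties $x_u$ with $V_e(x)\in\Gamma$. For $e=(v,v')$ we have
$I_e\subseteq I_v\cap I_{v'}$.

If $v$ is exposed, sample all its shares using $a_v$. Otherwise $|I_v|\le t<r$,
and we sample the shares in $I_v$, which are independent and uniform. Given all
the shares, the executions for different $e$ are independent. If both variables
of $e$ are exposed, run the protocol. Otherwise $|I_e|\le t$. As the output is
$1$, Fact~\ref{fact:mpc} shows that the conditional law of the views in $I_e$
depends only on shares that have already been sampled. Each step draws from one
of finitely many fixed distributions on finite sets.
\end{proof}

\subsection{Restoring the gap and iterating}

Make $\Psi$ binary in the usual way. For each constraint, add a variable that
holds a $4$-tuple of values, and four constraints. Each of them requires that
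the tuple satisfies the old constraint and agrees with one of its variables.
This reduction is local with fan-in $4$, and it divides the gap by at most $4$.
Now apply Fact~\ref{fact:dinur}(i) once and Fact~\ref{fact:dinur}(ii) $J$ times.
Call the result $\Phi'$.

The system $\Phi'$ is binary over $\mathbb Z_q$, has degree at most $D$, and is
larger than $\Phi$ by at most a constant factor. If $\gap(\Phi)\ge\alpha$, then
\[
\gap(\Phi')\ge\min\{2^J\beta\alpha/800,\ \alpha\}=\alpha .
\]
Each variable of $\Phi'$ is a function of at most $L$ variables of $\Psi$. Let
$N_v$ be the set of variables of $\Phi'$ that use a variable in $T_v$. By
locality, $|N_v|\le B$ for an absolute constant $B$. A variable of $\Psi$ lies
in at most two sets $T_v$, so a variable of $\Phi'$ lies in at most $2L$ sets
$N_v$.

Given a set $\Lambda'$ of variables of $\Phi'$, let $\Gamma$ be the set of
variables of $\Psi$ that they use, and let $\Lambda$ be the set of exposed
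variables of $\Phi$. By Lemma~\ref{lem:share-priv}, the values on $\Lambda'$ can
be sampled from the values on $\Lambda$. If $v\in\Lambda$, then
$|\Lambda'\cap N_v|>t/L=4L$. By double counting, $T\subseteq\Lambda$ implies
that $\Lambda'$ contains at least $2|T|$ elements of $\bigcup_{v\in T}N_v$. This
union has at most $B|T|$ elements. A union bound over its subsets gives
\begin{equation}\label{eq:square}
\Lambda'\text{ is $p'$-thin}\quad\Longrightarrow\quad
\Lambda\text{ is $2^Bp'^{\,2}$-thin}.
\end{equation}

By the PCP theorem and Fact~\ref{fact:dinur}, we can map $\varphi$ to a binary
system $\Phi_0$ over $\mathbb Z_q$ of degree at most $D$. It is satisfiable if
$\varphi$ is, and has gap at least $\alpha$ otherwise. Let $n_0$ be its number
of variables, and let $j=\lceil\log_2\log_2(200n_0)\rceil$. Define
$\Phi_{i+1}=\Phi_i'$, and output $\Phi_j$. This takes polynomial time, and
part (a) holds.

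For part (b), fix a satisfying assignment of $\Phi_0$. Let $\pi$ be its image
after the $j$ randomized rounds, and put $p=2^{-B-1}$. Given a $p$-thin set
$\Lambda_j$ of variables of $\Phi_j$, compute the exposed sets
$\Lambda_{j-1},\dots,\Lambda_0$ in turn. By~\eqref{eq:square}, the set
$\Lambda_{j-i}$ is $2^{-B-2^i}$-thin. Hence
\[
\Prob[\Lambda_0\ne\emptyset]\le n_02^{-2^j}\le1/200 .
\]
If $\Lambda_0=\emptyset$, the algorithm $\mathrm{Sim}$ samples the values on
$\Lambda_1,\dots,\Lambda_j$ successively by Lemma~\ref{lem:share-priv}. This
needs no satisfying assignment and gives the correct conditional law. Otherwise
its output is arbitrary. Implementing the finite distributions with fair coins
adds an error that can be made smaller than $1/200$. \qed

\section{Proof of Proposition~\ref{prop:upper}}\label{app:upper}

Write $\Delta=\that-\ts$, and let $S$ be a set of size $k$ containing the
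support of $\ts$.

The Lasso minimizes $\frac1{2n}\|y-X\theta\|_2^2+\lambda\|\theta\|_1$, where we
take $\lambda=6\sigma\sqrt{\log d/n}$. By~\eqref{eq:norm} and a union bound,
$\|X^Tw/n\|_\infty\le\lambda/2$ with probability at least $0.9$. On this event,
comparing the objective at $\that$ and at $\ts$ gives
\[
\Loss\le\lambda\big(3\|\Delta_S\|_1-\|\Delta_{S^c}\|_1\big).
\]
Thus $\Delta\in\cC$, and~\eqref{eq:re} gives
$\Loss\le3\lambda\sqrt{k\Loss/\gamma}$. Hence $\Loss\le9\lambda^2k/\gamma$.

For basis pursuit, let $P$ be the projection onto the column space of $X$, and
let $r=\min\{n,d\}$. Minimize $\|\theta\|_1$ subject to
$\|Py-X\theta\|_2^2\le10\sigma^2r$. By Markov's inequality, $\ts$ is feasible
with probability at least $0.9$. In that case $\|\that\|_1\le\|\ts\|_1$, so
$\Delta\in\cC$, and the triangle inequality gives $\Loss\le40\sigma^2r/n$.

In both cases $\|\Delta\|_2^2\le\Loss/\gamma$. The truncation $\that^{(k)}$ is a
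nearest $k$-sparse vector to $\that$, so
$\|\that^{(k)}-\ts\|_2\le2\|\Delta\|_2$. By~\eqref{eq:norm}, its loss is at most
$4\Loss/\gamma$. \qed

\section{Singular values of random matrices}\label{app:gauss}

\begin{lemma}\label{lem:gauss}
There are universal constants $C_3,c,c'>0$ such that each of the following holds
with probability at least $1-c'e^{-cm}$.
\begin{enumerate}
\item[(a)] If $Z\in\R^{m\times d}$ is standard Gaussian, $d\ge4k$ and
$m\ge C_3k\log(d/k)$, then
$\frac12\|\theta\|_2\le\|Z\theta\|_2/\sqrt m\le2\|\theta\|_2$ for all
$\theta\in\cK$.
\item[(b)] If $W\in\R^{m\times d}$ has i.i.d.\ $N(0,\Sigma)$ rows and
$\max_j\Sigma_{jj}\le1$, then
\[
\frac{\|W\theta\|_2}{\sqrt m}\ge\frac14\|\Sigma^{1/2}\theta\|_2
-9\sqrt{\frac{\log d}m}\,\|\theta\|_1\qquad\text{for all }\theta\in\R^d .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (b) is Theorem~1 of~\cite{RWY10}. For part (a), let $g\sim N(0,I_d)$, and
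let $\|g\|_{(k)}$ be the Euclidean norm of its $k$ largest entries in absolute
value. The other entries are at most $\|g\|_{(k)}/\sqrt k$ in absolute value. So
$\langle g,\theta\rangle\le5\|g\|_{(k)}$ for unit vectors $\theta\in\cK$, and
the Gaussian width $\omega$ of this set of unit vectors is
$O(\sqrt{k\log(d/k)})$. By Gordon's theorem~\cite{Gordon}, with probability at
least $1-2e^{-s^2/2}$ they all satisfy
\[
\sqrt{m-1}-\omega-s\le\|Z\theta\|_2\le\sqrt m+\omega+s .
\]
Take $s=\sqrt m/4$ and $C_3$ large.
\end{proof}

\section{Low-degree evidence for Assumption~\ref{as:spike}}\label{app:ld}

This appendix is not used in the proofs. Let $m=\lfloor k^{2-\delta}\rfloor$,
and write $(1-x)^{-m/2}=\sum_ja_jx^j$. By the formula of Bandeira, Kunisky and
Wein~\cite{BKW} for spiked Wishart models, the projection of the likelihood
ratio onto polynomials of degree at most $\Delta$ has squared norm
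\[
\sum_{0\le j\le\Delta/2}a_j(1-k^{-a})^{2j}\,\E\,(O/k)^{2j}
\]
under the null. Here $O$ is the size of the intersection of two independent
uniform $k$-subsets of $[k^2]$. All factorial moments of $O$ are at most one, so
$\E O^{2j}\le(2j)^{2j}$. Also $a_j\le m^j/j!$ for $j\le m/2$. For
$\Delta\le k^{\delta/2}$, the term with index $j\ge1$ is therefore at most
\[
(4ejk^{-\delta})^j\le(4ek^{-\delta/2})^j,
\]
and the squared norm is $1+o(1)$. So the means of any such polynomial under the
two hypotheses differ by $o(1)$ times its standard deviation under the null.

\end{document}
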